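\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\mt{\widetilde m}
\def\gt{\tilde g}
\def\Mb{\overline M}
\def\Lb{\overline\Lambda}
\def\Eq#1{Eq.~(\ref{#1})}

\begin{document}

\begin{center}
{\Large \bf A Non--Decoupling Solar Neutrino Mass\\[2mm]
from Bilinear R--Parity Violation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
With bilinear R-parity violation the solar neutrino mass is attributed
to loops that vanish for heavy scalars, and split supersymmetry is held
to leave two neutrinos massless. We show that a second mass survives the
decoupling of the scalars. A finite one--loop threshold makes the bino
and the wino couple to different combinations of leptons, so that their
seesaw has rank two. We obtain this mass in closed form, with the
leading logarithms resummed. Given an alignment of the bilinear terms at
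the percent level, the model reproduces all oscillation data for
arbitrarily heavy scalars.
\end{abstract}

\section{Introduction}

Oscillation data require two massive neutrinos. For normal ordering and
$m_1=0$ the masses are $m_2\simeq 8.7$~meV and
$m_3\simeq50$~meV~\cite{nufit}. Bilinear R-parity violation (BRpV)
supplies $m_3$ at tree level and $m_2$ through
loops~\cite{corfu,numass,solar}. In Ref.~\cite{corfu} the result is
summarized as
\begin{equation}
\label{old}
(M_\nu)_{ij}\simeq c_0\Lambda_i\Lambda_j+c_1\epsilon_i\epsilon_j ,
\qquad
c_1=\frac{3}{16\pi^2}\,m_b\sin2\theta_b\,\frac{h_b^2}{\mu^2}
\ln\frac{m^2_{\tilde b_2}}{m^2_{\tilde b_1}} ,
\end{equation}
where $\epsilon_i$ are the bilinear parameters and $\Lambda_i$ measure
their misalignment with the sneutrino vacuum expectation values (vevs).
The sneutrino loops~\cite{DL,GR} are also important and are used in
current fits~\cite{CM}.

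The coefficient $c_1$ falls as $1/\mt^2$ with the scalar mass scale
$\mt$, and so do the other one--loop contributions to it. This has led
to a no--go statement for split supersymmetry~\cite{AD,GiuRom}. Chun and
Park~\cite{CP} and D\'{\i}az, Fileviez P\'erez and Mora~\cite{DFM}
concluded that bilinear terms give mass to only one neutrino when the
scalars are heavy. The proposed remedies are trilinear couplings of
order one~\cite{CP}, a second light Higgs doublet~\cite{DFM},
gravitational operators~\cite{DKP}, and an operator suppressed by
$1/\mt^4$, which gives fits for $\mt\lesssim10^5$~GeV~\cite{DKR}.

Here we show that none of these is needed. For $\mt\to\infty$ the
coefficient of $\epsilon_i\epsilon_j$ does not vanish. In the simplest
case (aligned bilinears, degenerate sleptons, Yukawa couplings and
running neglected) it tends to
\begin{equation}
\label{headline}
c_1\to-\frac{g^2g'^2\,v_d^2\,\rho^2}{4\mu^2\,(M_1g^2+M_2g'^2)} ,
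\qquad
\rho=\frac{g^2}{8\pi^2}\,
\frac{m_A^2\sin^2\beta-M_L^2}{m_A^2-M_L^2}\,\ln\frac{m_A^2}{M_L^2} ,
\end{equation}
which depends on the scalar masses only through their ratio. The general
result is \Eq{main}. It is of two--loop order, but it is the complete
leading term for heavy scalars.

Several ingredients are known. Heavy scalars leave non--decoupling
corrections in gaugino couplings~\cite{CFP,KRS}, and these have been
computed for split supersymmetry with R-parity~\cite{BGSS}. Loops with
one insertion of the tree level mixing affect the light neutrinos only
at second order~\cite{GR}, and some loops of this kind with trilinear
couplings were seen not to decouple~\cite{CP}. A numerical
diagonalization of the full one--loop $7\times7$ matrix~\cite{numass}
contains the square of the one--loop neutrino--gaugino entries
implicitly. To our knowledge the resulting limit, its closed form, and
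its consequence for the no--go statement are new.

\section{Bilinear R-Parity Violation with Heavy Scalars}

\subsection{The Model}

We collect the doublets of hypercharge $-1/2$ into
$\widehat L_\alpha=(\widehat H_d,\widehat L_i)$, $\alpha=0,\dots,3$. The
terms of the superpotential that contain them are
\begin{equation}
W=\varepsilon_{ab}\left[\mu_\alpha\widehat L^a_\alpha\widehat H_u^b
+\lambda'_{\alpha jk}\widehat L^a_\alpha\widehat Q^b_j\widehat D_k
+\tfrac12\lambda_{\alpha\beta k}\widehat L^a_\alpha\widehat L^b_\beta
\widehat R_k\right] .
\end{equation}
BRpV is the case $\mu_\alpha=(-\mu,\epsilon_i)$, with
$\lambda'_{033}=h_b$ and $\lambda_{0kk}=-\lambda_{k0k}=h_k$ the only
Yukawa couplings shown that we retain. We keep $\lambda$ and $\lambda'$
general until Section~\ref{sec:rho}.

Let $S_\alpha$ and $\psi_\alpha$ be the scalar and the fermion in
$\widehat L_\alpha$, and define $S_u$ and $\chi$ by
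$H_u=\varepsilon^TS_u^*$ and $\widetilde H_u=\varepsilon^T\chi$. The
gaugino couplings of these fields are
\begin{equation}
\label{gaugino}
-{\cal L}=\sqrt2\,\tilde\lambda^a\left(S_\alpha^\dagger t^a\psi_\alpha
-\chi^Tt^aS_u\right)+h.c.,
\end{equation}
with $t^a=g\sigma^a/2$ for the winos and $t^a=-g'/2$ for the bino. The
five scalar doublets $S_A$, $A=u,0,\dots,3$, have a Hermitian mass
matrix ${\cal M}^2$. Its entries ${\cal M}^2_{u\alpha}=b_\alpha$ are the
soft bilinears, usually written as $B\mu$ and $B_i\epsilon_i$ up to
signs.

We assume the spectrum of split supersymmetry. The scalar masses
squared, including $b_0$, are of order $\mt^2$. The gaugino masses,
$\mu$ and the $A$ terms are of order $M\ll\mt$. One eigenvalue of
${\cal M}^2$ is tuned to the weak scale. If $n_A$ is its unit
eigenvector, then
\begin{equation}
S_A=n_A\,\phi+\hbox{heavy fields},\qquad {\cal M}^2n=0,\qquad
v_A=v\,n_A ,
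\end{equation}
where $\phi$ is the light doublet and $v=246$~GeV. We take $n_u$ and
$n_0$ real. For small R-parity violation $n_u=\sin\beta\equiv s$ and
$n_0=\cos\beta\equiv c$.

\subsection{The Theory Below the Scalar Masses}

Below $\mt$ the renormalizable couplings of the electroweak fermions are
\begin{eqnarray}
\label{eft}
-{\cal L}&=&\tfrac12M_1\widetilde B\widetilde B
+\tfrac12M_2\widetilde W^a\widetilde W^a+\mu_\alpha\chi^T\psi_\alpha
+\tfrac1{\sqrt2}\,\phi^\dagger\big(\gt_\alpha\sigma^a\widetilde W^a
-\gt'_\alpha\widetilde B\big)\psi_\alpha\nonumber\\
&&-\tfrac1{\sqrt2}\,\chi^T\big(\gt_u\sigma^a\widetilde W^a
-\gt'_u\widetilde B\big)\phi
+Y_{\alpha k}\,\varepsilon_{ab}\psi^a_\alpha\phi^b e^c_k+h.c.
\end{eqnarray}
Matching at tree level gives
\begin{equation}
\label{treematch}
\gt_\alpha=g\,n^*_\alpha,\qquad \gt'_\alpha=g'n^*_\alpha,\qquad
\gt_u=g\,n_u,\qquad \gt'_u=g'n_u .
\end{equation}
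The vectors $\gt_\alpha$ and $\gt'_\alpha$ are then parallel. This is
built into the effective Lagrangian of Refs.~\cite{DFM,DKR}, where a
single vector $a_i$ multiplies both gauginos. No symmetry of the low
energy theory enforces it, so we leave the two vectors independent.

\section{Tree Level Masses in the Effective Theory}

\subsection{Neutral fermion mass matrix}

In the basis $(\widetilde B,\widetilde W^3,\chi^0;\psi^0_\alpha)$ the
mass matrix is
\begin{equation}
M_N=\begin{pmatrix}{\cal A}&C^T\\ C&0\end{pmatrix},\qquad
C_\alpha=\left(-\tfrac12v\gt'_\alpha,\ \tfrac12v\gt_\alpha,\
\mu_\alpha\right),
\end{equation}
with ${\cal A}$ of size $3\times3$ and $C$ of size $4\times3$. A unitary
rotation of the $\psi_\alpha$ sets the last row of $C$ to zero, so one
neutrino is massless. The remaining $6\times6$ block has a determinant
of modulus $\det(C^\dagger C)$. Hence, for R-parity violation of any
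size,
\begin{equation}
\label{product}
m_2\,m_3\prod_{k=1}^4m_{\chi^0_k}=\frac{v^4}{16}\,|\Omega|^2,\qquad
\Omega=\gt'\wedge\gt\wedge\mu .
\end{equation}
This extends the determinant formula of Ref.~\cite{BGNN} from five
masses to six.

If $\Omega=0$, two combinations of the $\psi_\alpha$ appear in \Eq{eft}
only through $Y$. For $Y=0$ their phase symmetries keep two neutrinos
massless to all orders of perturbation theory. This explains why the
loops of light fields studied in Ref.~\cite{DFM} give no solar mass. It
also shows that the no--go statement rests on \Eq{treematch}.

\subsection{Approximate diagonalization}

For small R-parity violation we define
\begin{equation}
\label{xidelta}
\xi_i=\frac{\gt_i}{\gt_0}-\frac{\mu_i}{\mu_0},\qquad
\Delta_i=\frac{\gt'_i}{\gt'_0}-\frac{\gt_i}{\gt_0} .
\end{equation}
Both are unchanged, to first order, by small rotations between $\psi_0$
and $\psi_i$. With \Eq{treematch} one has $\Delta_i=0$ and
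$\xi_i=\Lambda_i/(\mu v_d)$, where $\Lambda_i=\mu v_i^*+v_d\epsilon_i$.

In the basis $\mu_i=0$ the neutrinos mix directly only with the
gauginos, through the $3\times2$ matrix $\xi\,p^T+\Delta\,e^T$. Here and
below
\begin{equation}
p=\frac v2\begin{pmatrix}-\gt'_0\\ \gt_0\end{pmatrix},\qquad
e=\frac v2\begin{pmatrix}-\gt'_0\\ 0\end{pmatrix},\qquad
q=\frac v2\begin{pmatrix}\gt'_u\\ -\gt_u\end{pmatrix}.
\end{equation}
Eliminating the higgsinos, the gaugino block of the inverse neutralino
mass matrix is $G^{-1}$, with
\begin{equation}
G={\rm diag}(M_1,M_2)+\frac{pq^T+qp^T}{\mu},\qquad
\det{\cal M}_{\chi^0}=-\mu^2\det G .
\end{equation}
The seesaw formula then reads
\begin{equation}
\label{quad}
M_\nu=-N_{11}\,\xi\xi^T-N_{12}\,(\xi\Delta^T+\Delta\xi^T)
-N_{22}\,\Delta\Delta^T ,
\end{equation}
where $N=(p,e)^TG^{-1}(p,e)$. The terms in $q$ cancel in
$p^T({\rm adj}\,G)\,p$, and $\det N=[\det(p,e)]^2/\det G$. With
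$\Mb=M_1\gt_0^2+M_2\gt_0'^2$ we obtain
\begin{equation}
N_{11}=\frac{v^2\,\Mb}{4\det G},\qquad
\det N=\frac{v^4\gt_0^2\gt_0'^2}{16\det G} .
\end{equation}
For $\Mb\neq0$ we can complete the square in \Eq{quad}:
\begin{equation}
\label{square}
M_\nu=\frac{\mu^2v^2\,\Mb}{4\det{\cal M}_{\chi^0}}\,
(\xi+\zeta\Delta)(\xi+\zeta\Delta)^T
-\frac{v^2\gt_0^2\gt_0'^2}{4\,\Mb}\,\Delta\Delta^T ,
\end{equation}
\begin{equation}
\zeta=\frac{N_{12}}{N_{11}}=\frac1{\Mb}\left[M_2\gt_0'^2
-\frac{v^2}{4\mu}\,\gt_0\gt'_0\,(\gt'_0\gt_u-\gt_0\gt'_u)\right].
\end{equation}
No expansion in $v/M$ or in $|\Delta|/|\xi|$ has been made. Since
$\Delta$ will turn out to be of one--loop order, a $3\times3$ matrix
truncated at one loop would keep $N_{12}$ and drop $N_{22}$. That gives
a wrong second eigenvalue, because $N_{12}^2$ and $N_{11}N_{22}$ enter
it at the same order.

\section{One Loop Couplings and Neutrino Masses}

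\subsection{Definition}

We match at a scale $Q\sim\mt$ in the unbroken phase, with external
momenta and light masses set to zero. The result has the form
\begin{equation}
\gt_\alpha=z_W\,g\,Z_{\alpha\beta}\,(n^*+\delta^W)_\beta,\qquad
\gt'_\alpha=z_B\,g'Z_{\alpha\beta}\,(n^*+\delta^B)_\beta .
\end{equation}
The numbers $z_{W,B}$ contain the wave function factors of the gaugino
and of $\phi$, and the flavor blind conversion from
$\overline{\rm DR}$ to $\overline{\rm MS}$. The matrix $Z$ is the wave
function factor of the $\psi_\alpha$. Self--energies that mix $\phi$
with heavy doublets only shift $n$. Since $Z$ and $n$ are common to both
couplings, none of these effects can misalign them. Only the proper
vertex corrections $\delta^{W,B}$ can, and at one loop
\begin{equation}
\label{wedge}
\gt\wedge\gt'=gg'\;n^*\wedge d,\qquad d=\delta^B-\delta^W .
\end{equation}

\subsection{Diagrams Contributing}

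A diagram contributes to the matching only if it contains a heavy
scalar. Triangles with a gauge boson contain none, because gauge
couplings are diagonal in the scalar mass basis. Triangles with two
scalars contain a cubic coupling and are suppressed by $M^2/\mt^2$.
There remain the triangles with one heavy scalar and two light fermions.

Write the Yukawa couplings of all Weyl fermions $\Psi$ to the scalars
$\varphi_A$ as
$-{\cal L}=\frac12\Psi^T(y^A\varphi_A+\bar y^A\varphi_A^*)\Psi+h.c.$,
and let $m$ be the fermion mass matrix induced by a constant $\phi$. To
first order in $m$ the triangles give
\begin{equation}
\label{master}
\delta m=\frac1{16\pi^2}\sum_{A,B}F_{AB}
\left(y^Am^\dagger\bar y^B+\bar y^Bm^\dagger y^A\right).
\end{equation}
The matrix $F$ is the function
\begin{equation}
f(x)=-B_0(0,x,0)=\ln\frac{x}{Q^2}-1
\end{equation}
of the scalar mass matrix on the heavy states. It vanishes on the light
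doublet, whose integral is scaleless. From now on $F$ refers to the five
doublets $S_A$, so that $n^\dagger F=0$. We write $F^Q$, $F^D$, $F^R$
for the other sfermions.

The external gaugino sits at a gaugino vertex. The external
$\psi_\alpha$ sits either at a gaugino vertex or at a superpotential
vertex.

In the first case that vertex contains $S_\alpha^\dagger$. The only
gaugino vertex of the same chirality that contains an $S_A$ is the
second term of \Eq{gaugino}. The internal fermions are therefore
$\tilde\lambda^b$ and $\chi$, joined by
$m^\dagger=-\sqrt2\,n_u\phi^\dagger t^b$, and \Eq{master} gives
\begin{equation}
\label{gaugeloop}
-\delta{\cal L}=\frac{2\sqrt2}{16\pi^2}\,n_uF_{u\alpha}\,
\tilde\lambda^a\,\phi^\dagger\,t^bt^at^b\,\psi_\alpha .
\end{equation}
Summed over $b$, the product $t^bt^at^b$ equals
$\frac14(g'^2-g^2)\,t^a$ for a wino and $\frac14(g'^2+3g^2)\,t^a$ for
the bino.

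In the second case the scalar $J$ is one of $\widetilde Q$,
$\widetilde D$, $S_\gamma$, $\widetilde R$, and the external gaugino
couples to its charge. Relative to the tree level generator, the group
factor for the bino is the ratio of hypercharges $y_J/y_\psi$. For a
wino it is zero if $J$ is a singlet and $-1$ if $J$ is a doublet,
because $\varepsilon\sigma^a\varepsilon^T=-(\sigma^a)^T$. Squarks carry
a color factor 3.

Thus $16\pi^2\delta^{W,B}_\alpha$ is the sum of the following structures
times their coefficients:
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{cccc}
\hline
scalar & structure & wino & bino\\
\hline
$S_u$--$S_\alpha$ & $n_uF_{u\alpha}$ &
$\frac12(g'^2-g^2)$ & $\frac12(g'^2+3g^2)$\\
$\widetilde Q$ &
$\lambda'_{\alpha jk}F^Q_{jj'}\lambda'^*_{\beta j'k}n^*_\beta$ &
$-3$ & $-1$\\
$\widetilde D$ &
$\lambda'_{\alpha jk}F^D_{kk'}\lambda'^*_{\beta jk'}n^*_\beta$ &
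$0$ & $-2$\\
$S_\gamma$ &
$\lambda_{\alpha\gamma k}F_{\gamma\gamma'}
\lambda^*_{\beta\gamma'k}n^*_\beta$ & $-1$ & $+1$\\
$\widetilde R$ &
$\lambda_{\alpha\gamma k}F^R_{kk'}\lambda^*_{\beta\gamma k'}n^*_\beta$ &
$0$ & $-2$\\
\hline
\end{tabular}
\end{center}
The difference of the last two columns is
\begin{eqnarray}
\label{d}
8\pi^2d_\alpha&=&g^2n_uF_{u\alpha}
+\lambda'_{\alpha jk}\left(F^Q_{jj'}\lambda'^*_{\beta j'k}
-F^D_{kk'}\lambda'^*_{\beta jk'}\right)n^*_\beta\nonumber\\
&&+\ \lambda_{\alpha\gamma k}\left(F_{\gamma\gamma'}
\lambda^*_{\beta\gamma'k}
-F^R_{kk'}\lambda^*_{\beta\gamma k'}\right)n^*_\beta .
\end{eqnarray}
This holds for arbitrary sfermion flavor mixing and for R-parity
violation of any size.

\subsection{Gauge and Scale Invariance}

No gauge boson enters \Eq{d}, so it is gauge independent. A change of
$Q$ adds a common multiple of the unit matrix to $F^{Q,D,R}$ and the
same multiple of $1-nn^\dagger$ to $F$. The first term of \Eq{d} then
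changes by a multiple of $n^*_\alpha$, which drops out of \Eq{wedge}.
The squark terms cancel each other. The slepton terms leave a remainder
proportional to $\lambda^*_{\beta\gamma'k}n^*_\beta n^*_{\gamma'}$,
which vanishes by antisymmetry. The misalignment is therefore finite and
independent of $Q$.

The R-parity conserving limit can be compared with Eqs.~(15)--(18) of
Ref.~\cite{BGSS}. In that limit $F_{u0}=-sc\,f(m_A^2)$, and the gauge
term of \Eq{d} gives
\begin{equation}
16\pi^2\,\frac{d_0}{c}=2g^2\sin^2\beta
\left(1-\ln\frac{m_A^2}{Q^2}\right).
\end{equation}
This is the $\sin^2\beta$ term in the difference of their Eqs.~(18)
and~(16), including the constant. Our rule for superpotential vertices,
applied to $\widetilde H_u$ and the stops, gives $-3h_t^2f(M_Q^2)$ for
the wino and $h_t^2[f(M_Q^2)-4f(M_U^2)]$ for the bino. The difference is
$4h_t^2\ln(M_Q^2/M_U^2)$, which is the top Yukawa term in the difference
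of their Eqs.~(17) and~(15).

\subsection{The Misalignment in BRpV}
\label{sec:rho}

We now take the BRpV couplings, with flavor diagonal soft masses and
${\cal M}^2_{0i}=0$ as in Ref.~\cite{corfu}, and work to first order in
$b_i$. The condition ${\cal M}^2n=0$ gives $m^2_{H_d}=s^2m_A^2$ and
\begin{equation}
\label{theta}
\theta_i\equiv\frac{v_i^*}{v_d}=-\frac{b_i\tan\beta}{M^2_{L_i}} .
\end{equation}
Put $f_A=f(m_A^2)$ and $f_i=f(M^2_{L_i})$. At zeroth order
$F_{u0}=-scf_A$, $F_{00}=s^2f_A$ and $F_{ii}=f_i$. The light and heavy
Higgs states have $(u,0)$ components $(s,c)$ and $(c,-s)$, so first
order perturbation theory gives
\begin{equation}
F_{ui}=b_i\left[s^2\frac{f_i}{M^2_{L_i}}
+c^2\frac{f_A-f_i}{m_A^2-M^2_{L_i}}\right].
\end{equation}
We define
\begin{equation}
\label{r}
r_i=\frac{m_A^2\sin^2\beta-M^2_{L_i}}{m_A^2-M^2_{L_i}}\,
\ln\frac{m_A^2}{M^2_{L_i}} .
\end{equation}
Using \Eq{theta}, and then $n^\dagger F=0$, we find
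\begin{equation}
sF_{ui}=c\,\theta_i\,(r_i-s^2f_A),\qquad
F_{0i}=\theta_i\,(s^2f_A-f_i-r_i) .
\end{equation}
The last line of \Eq{d} for $\alpha=i$ is
$h_i^2\,[F_{00}n_i^*-F_{0i}\,c-f(M^2_{R_i})\,n_i^*]$, with
$n_i^*=c\,\theta_i$. Altogether
\begin{eqnarray}
8\pi^2d_0&=&c\left[-g^2s^2f_A+h_b^2\ln\frac{M_Q^2}{M_D^2}
+\sum_kh_k^2\ln\frac{M^2_{L_k}}{M^2_{R_k}}\right],\\
8\pi^2d_i&=&c\,\theta_i\left[g^2(r_i-s^2f_A)
+h_i^2\left(r_i+\ln\frac{M^2_{L_i}}{M^2_{R_i}}\right)\right],
\end{eqnarray}
where $M_Q$ and $M_D$ are the sbottom masses. From \Eq{xidelta},
$\Delta_i=(d_i-\theta_id_0)/c$. Hence $\Delta_i(\mt)=\rho_i\theta_i$,
with
\begin{equation}
\label{rho}
\rho_i=\frac1{8\pi^2}\left[(g^2+h_i^2)\,r_i
-h_b^2\ln\frac{M_Q^2}{M_D^2}
-\sum_{k\neq i}h_k^2\ln\frac{M^2_{L_k}}{M^2_{R_k}}\right].
\end{equation}

Only ratios of scalar masses appear. The effect persists when all heavy
scalars are degenerate, in which case $r_i=-\cos^2\beta$. As a check,
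suppose $M^2_{L_i}=m^2_{H_d}$, $h_b=0$ and $h_k=0$ for $k\neq i$. An
$SU(2)$ rotation of $(\widehat H_d,\widehat L_i)$ then removes $b_i$ and
leaves the other soft masses and the Yukawa couplings unchanged. So
$\rho_i$ must vanish, and \Eq{rho} indeed does.

\subsection{Running Below the Scalar Masses}

We apply the general one--loop Yukawa equations~\cite{MV} to \Eq{eft},
neglecting $Y$. They give
\begin{eqnarray}
16\pi^2\frac{d\gt_\alpha}{d\ln Q}&=&\gamma_{\alpha\beta}\gt_\beta
+\gt_u\gt_u'^*\,\gt'_\alpha+k_W\,\gt_\alpha ,\nonumber\\
16\pi^2\frac{d\gt'_\alpha}{d\ln Q}&=&\gamma_{\alpha\beta}\gt'_\beta
+3\gt'_u\gt_u^*\,\gt_\alpha+k_B\,\gt'_\alpha .
\end{eqnarray}
Here $\gamma_{\alpha\beta}=\frac34\gt_\alpha\gt^*_\beta
+\frac14\gt'_\alpha\gt'^*_\beta$ comes from the $\psi$ self--energy. The
mixing terms come from the diagram of \Eq{gaugeloop} with $\phi$ in the
loop. The flavor blind numbers $k_{W,B}$ cancel in $\Delta_i$, which
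obeys
\begin{equation}
16\pi^2\frac{d\Delta_i}{d\ln Q}=-\Gamma\,\Delta_i,\qquad
\Gamma=\frac{3|\gt_0|^2+|\gt'_0|^2}{4}
+3\gt'_u\gt^*_u\,\frac{\gt_0}{\gt'_0}
+\gt_u\gt'^*_u\,\frac{\gt'_0}{\gt_0} .
\end{equation}
The leading logarithms are therefore summed by a single factor,
\begin{equation}
\label{eta}
\Delta_i(M)=\eta\,\rho_i\theta_i,\qquad
\eta=\exp\int_M^{\mt}\frac{\Gamma}{16\pi^2}\,d\ln Q ,
\end{equation}
where $\Gamma$ is evaluated with the R-parity conserving running
couplings~\cite{GiuRom}. With the values in \Eq{treematch},
$\Gamma=(3g^2+g'^2)(s^2+c^2/4)$. The running neither erases $\Delta_i$
nor changes its direction.

\subsection{The Neutrino Mass Matrix}

We insert \Eq{eta} in \Eq{square} and define
$\Lb_i=\mu v_d\,(\xi_i+\zeta\Delta_i)$ at $Q\sim M$. This is the
renormalized version of $\Lambda_i$. It can take any value at fixed
$b_i$, because the $\epsilon_i$ are free and do not enter $\Delta_i$.
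Our main result is
\begin{equation}
\label{main}
\boxed{\ (M_\nu)_{ij}=c_0\,\Lb_i\Lb_j+c_\infty\,w_iw_j,\qquad
w_i=\rho_i\,v_i^*\ }
\end{equation}
with
\begin{equation}
c_0=\frac{\Mb}{4\cos^2\!\beta\,\det{\cal M}_{\chi^0}},\qquad
c_\infty=-\frac{\eta^2\,\gt_0^2\gt_0'^2}{4\cos^2\!\beta\;\Mb} .
\end{equation}
The couplings in $c_0$ and $c_\infty$ are taken at $M$, and those in
$\rho_i$ at $\mt$. If the running is neglected, $c_0$ is the
coefficient of Ref.~\cite{corfu} and
$c_\infty=-g^2g'^2/[4(M_1g^2+M_2g'^2)]$.

Since the second term of \Eq{main} is of two--loop order, we must check
that nothing of the same order has been left out. Apart from relative
corrections of order $\theta_i^2$, there are three possible sources.

\begin{enumerate}
\item \emph{Two--loop matching.} This corrects $\Delta_i$ by a further
loop factor, and so enters the $\Delta\Delta^T$ term at three loops.

\item \emph{Loops of light fields.} For $Y=0$, covariance under $U(3)$
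rotations of the $\psi_i$ keeps $M_\nu$ in the form of \Eq{quad} at
every order. These loops only change $N$ by a relative loop factor.
Other flavor structures require two charged lepton Yukawa couplings and
have relative size $h_\tau^2/16\pi^2$.

\item \emph{Higher dimensional operators generated at $\mt$.} The
leading one is $\psi\psi\phi^\dagger\phi^\dagger$. Multiply all left
handed fermions by $i$ and all scalars by $-1$. The dimensionless
couplings and the scalar masses are invariant, while the fermion masses,
the cubic scalar couplings and this operator change sign. Its
coefficient is therefore odd in the parameters of order $M$, and is
$O(M/\mt^2)$ at every loop order. It first arises at one loop, where it
contains \Eq{old} and the sneutrino loops.
\end{enumerate}

For $r_i$ of order one, the last contribution relative to the second
term of \Eq{main} is of order $(4\pi M/g\mt)^2$. Thus \Eq{main} gives
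the leading behavior for $\mt\gg4\pi M/g$.

\section{Results for the Solar and Atmospheric Neutrinos}

\subsection{The masses}

The matrix in \Eq{main} has $m_1=0$. Its other two singular values obey
\begin{eqnarray}
m_2m_3&=&|c_0c_\infty|\,|\Lb\times w|^2,\\
m_2^2+m_3^2&=&|c_0|^2|\Lb|^4+|c_\infty|^2|w|^4
+2\,{\rm Re}\left[c_0^*c_\infty(\Lb^\dagger w)^2\right].
\end{eqnarray}
When the first term of \Eq{main} dominates and the running is neglected,
\begin{equation}
\label{m2}
m_3\simeq|c_0|\,|\Lb|^2,\qquad
m_2\simeq\frac{g^2g'^2}{4\,|M_1g^2+M_2g'^2|}\,
\frac{|\Lb\times w|^2}{|\Lb|^2} .
\end{equation}

For generic bilinears $|\Lb|\sim|\mu\vec v|$, and then
$m_2/m_3\sim\rho^2\sim10^{-5}$. The observed ratio requires
\begin{equation}
\label{align}
|\Lb|\sim\rho\,|\mu\vec v| .
\end{equation}
The two terms of $\Lambda_i$ must thus cancel at the percent level. An
alignment of this kind is also assumed in Ref.~\cite{corfu}. We do not
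derive it from high scale boundary conditions, and it should be counted
as a tuning. It does not become more severe as $\mt$ grows. When it
holds, $v_i^*\simeq-v_d\epsilon_i/\mu$, and for $\rho_i=\rho$ the matrix
takes the form of \Eq{old} with the coefficient given in \Eq{headline}.

To see the sizes involved, we neglect the running and take $g^2=0.41$,
$g'^2=0.13$ and
\begin{equation}
M_1=1~{\rm TeV},\quad M_2=2~{\rm TeV},\quad \mu=1.5~{\rm TeV},\quad
\tan\beta=2,
\end{equation}
with $M_{L_i}=M_{R_i}=m_A/2$ and $M_Q=M_D$. Then $r_i=1.02$,
$\rho=5.3\times10^{-3}$ and $|c_\infty|=2.0\times10^{-5}$~GeV$^{-1}$.
For $w$ orthogonal to $\Lb$ the measured masses follow from
\begin{equation}
|\vec v|\simeq0.125~{\rm GeV},\qquad
|\vec\epsilon\,|\simeq1.7~{\rm GeV},\qquad
|\Lb|\simeq1.2~{\rm GeV}^2 ,
\end{equation}
whatever the value of $\mt$. The alignment is
$|\Lb|/|\mu\vec v|\simeq6\times10^{-3}$. For comparison, take
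$\mt=10^6$~GeV, $h_b=0.03$, $m_b=2.4$~GeV and a sbottom mixing parameter
$X_b=3$~TeV. For the same $\vec\epsilon$, \Eq{old} gives
\begin{equation}
m_2\simeq\frac{3h_b^2m_b^2X_b}{8\pi^2\mt^2}\,
\frac{|\vec\epsilon\,|^2}{\mu^2}\simeq10^{-9}~{\rm eV},
\end{equation}
seven orders of magnitude below \Eq{m2}.

\subsection{The mixings}

Every mass matrix of rank two can be reached. Let the measured matrix be
$m_2u_2u_2^T+m_3u_3u_3^T$, where $(u_k)_i=U^*_{ik}$ includes the
Majorana phase. Following the usual parametrization of the
seesaw~\cite{CI,IR}, choose any complex $z$ and set
\begin{eqnarray}
\sqrt{c_0}\;\Lb&=&\sqrt{m_3}\,u_3\cos z+\sqrt{m_2}\,u_2\sin z,
\nonumber\\
\sqrt{c_\infty}\;w&=&-\sqrt{m_3}\,u_3\sin z+\sqrt{m_2}\,u_2\cos z .
\end{eqnarray}
Substitution in \Eq{main} returns the measured matrix. Provided
$\rho_i\neq0$, the second line and \Eq{theta} fix
\begin{equation}
b_i=-\frac{M^2_{L_i}}{v_u}\,\frac{w_i}{\rho_i} ,
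\end{equation}
and the first line then fixes $\epsilon_i$. The inverted ordering
follows from the replacement $3\to1$.

All three angles, the Dirac phase and both mass splittings are thus
reproduced with bilinear terms alone. The slepton masses may be flavor
universal, while the ratios $b_i/\epsilon_i$ are not. For $z=0$ one has
$|U_{i3}|=|\Lb_i|/|\Lb|$ and $|U_{i2}|=|w_i|/|w|$. The atmospheric and
reactor angles are then set by $\Lb_i$, and the solar angle by
$\rho_i\epsilon_i$. The Higgs mass restricts $\mt$ and
$\tan\beta$~\cite{BGSS}, but the neutrino data add no upper limit on
$\mt$.

\section{Testing the Mechanism in Neutralino Decays}

In Refs.~\cite{corfu,CP,decays} the rates for $\chi^0_1\to l_iW$ are
proportional to $|\Lambda_i|^2$ and so measure $|U_{i3}|^2$. That
relation fails here, because \Eq{align} makes $\Delta$ comparable to
$\xi$. For $v\ll M$, in the basis $\mu_i=0$,
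\begin{equation}
(M_\nu)_{ij}\simeq-\frac{v^2}{4}\left(\frac{\gt'_i\gt'_j}{M_1}
+\frac{\gt_i\gt_j}{M_2}\right).
\end{equation}
The bino and the wino act as the singlet and the triplet of a minimal
type I+III seesaw~\cite{BNS,KN}, and the flavor structure known for that
model applies. The components of $\gt'$ and $\gt$ along $u_2$ and $u_3$
are, up to normalization, $\sqrt{m_2}$ and $\sqrt{m_3}$ times the
entries of a complex orthogonal $2\times2$ matrix. Hence
\begin{equation}
\left|\frac{u_2^\dagger\gt'}{u_3^\dagger\gt'}\right|\,
\left|\frac{u_2^\dagger\gt}{u_3^\dagger\gt}\right|=\frac{m_2}{m_3} .
\end{equation}
At least one gaugino therefore has a weight of
$m_2/(m_2+m_3)\simeq15\%$ or more along the solar direction.

A test survives for any composition of $\chi^0_1$. For $Y\to0$ the
doublet that contains the massless neutrino has only gauge interactions
and cannot be produced singly. For normal ordering the decay amplitudes
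then satisfy $\sum_iU_{i1}A_i=0$. With $B_i$ the fraction of the $lW$
decays that contain $l_i$, this gives
\begin{equation}
\label{triangle}
|U_{e1}|\sqrt{B_e}\le|U_{\mu1}|\sqrt{B_\mu}+|U_{\tau1}|\sqrt{B_\tau}
\qquad\hbox{and permutations}.
\end{equation}
By the Cauchy--Schwarz inequality, $B_e\le1-|U_{e1}|^2\simeq0.32$. For
$\Delta=0$ one would have $B_e=|U_{e3}|^2\simeq0.02$. An electron
fraction well above $0.02$ is thus allowed, while a violation of
\Eq{triangle} would exclude the mechanism for normal ordering.

\section{Conclusions}

The solar neutrino mass of BRpV does not decouple with the scalars.
Loops of heavy sleptons, Higgs bosons and sbottoms misalign the bino and
wino couplings to leptons by the finite amount in \Eq{d}, and the
running preserves this misalignment. The resulting mass matrix,
\Eq{main}, replaces the one--loop formula when $\mt\gg4\pi M/g$. The
no--go statement for split supersymmetry holds only for couplings
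matched at tree level. With the one--loop matching and a percent level
alignment, bilinear terms account for all oscillation data without new
fields or operators. The lightest neutrino is massless at this order,
and the neutralino decays must obey \Eq{triangle} or its analogue for
inverted ordering.

\begin{thebibliography}{99}

\bibitem{nufit}
I.~Esteban et al., JHEP {\bf 12} (2024) 216 [arXiv:2410.05380].

\bibitem{corfu}
M.~Hirsch, W.~Porod, M.~A.~D\'{\i}az, J.~C.~Rom\~ao and J.~W.~F.~Valle,
arXiv:hep-ph/0202149.

\bibitem{numass}
M.~Hirsch, M.~A.~D\'{\i}az, W.~Porod, J.~C.~Rom\~ao and J.~W.~F.~Valle,
Phys.\ Rev.\ D {\bf 62} (2000) 113008 [hep-ph/0004115].

\bibitem{solar}
M.~A.~D\'{\i}az, M.~Hirsch, W.~Porod, J.~C.~Rom\~ao and J.~W.~F.~Valle,
Phys.\ Rev.\ D {\bf 68} (2003) 013009 [hep-ph/0302021].

\bibitem{DL}
S.~Davidson and M.~Losada, JHEP {\bf 05} (2000) 021 [hep-ph/0005080].

\bibitem{GR}
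Y.~Grossman and S.~Rakshit, Phys.\ Rev.\ D {\bf 69} (2004) 093002
[hep-ph/0311310].

\bibitem{CM}
A.~Choudhury and A.~Mondal, arXiv:2606.25936.

\bibitem{AD}
N.~Arkani-Hamed and S.~Dimopoulos, JHEP {\bf 06} (2005) 073
[hep-th/0405159].

\bibitem{GiuRom}
G.~F.~Giudice and A.~Romanino, Nucl.\ Phys.\ B {\bf 699} (2004) 65
[hep-ph/0406088].

\bibitem{CP}
E.~J.~Chun and S.~C.~Park, JHEP {\bf 01} (2005) 009 [hep-ph/0410242].

\bibitem{DFM}
M.~A.~D\'{\i}az, P.~Fileviez P\'erez and C.~Mora,
Phys.\ Rev.\ D {\bf 79} (2009) 013005 [hep-ph/0605285].

\bibitem{DKP}
M.~A.~D\'{\i}az, B.~Koch and B.~Panes, Phys.\ Rev.\ D {\bf 79} (2009)
113009 [arXiv:0902.1720].

\bibitem{DKR}
M.~A.~D\'{\i}az, B.~Koch and N.~Rojas, arXiv:1611.03468.

\bibitem{CFP}
H.-C.~Cheng, J.~L.~Feng and N.~Polonsky, arXiv:hep-ph/9706438.

\bibitem{KRS}
E.~Katz, L.~Randall and S.~Su, arXiv:hep-ph/9801416.

\bibitem{BGSS}
E.~Bagnaschi, G.~F.~Giudice, P.~Slavich and A.~Strumia,
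JHEP {\bf 09} (2014) 092 [arXiv:1407.4081].

\bibitem{BGNN}
T.~Banks, Y.~Grossman, E.~Nardi and Y.~Nir, Phys.\ Rev.\ D {\bf 52}
(1995) 5319 [hep-ph/9505248].

\bibitem{MV}
M.~E.~Machacek and M.~T.~Vaughn, Nucl.\ Phys.\ B {\bf 236} (1984) 221.

\bibitem{CI}
J.~A.~Casas and A.~Ibarra, Nucl.\ Phys.\ B {\bf 618} (2001) 171
[hep-ph/0103065].

\bibitem{IR}
A.~Ibarra and G.~G.~Ross, Phys.\ Lett.\ B {\bf 591} (2004) 285
[hep-ph/0312138].

\bibitem{decays}
W.~Porod, M.~Hirsch, J.~C.~Rom\~ao and J.~W.~F.~Valle,
Phys.\ Rev.\ D {\bf 63} (2001) 115004.

\bibitem{BNS}
B.~Bajc, M.~Nemev\v{s}ek and G.~Senjanovi\'c, arXiv:hep-ph/0703080.

\bibitem{KN}
J.~F.~Kamenik and M.~Nemev\v{s}ek, arXiv:0908.3451.

\end{thebibliography}

\end{document}
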